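\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Forming doublons at finite filling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sweeping the Hubbard interaction from attraction to repulsion converts some of the bound pairs into doublons. The yield is known exactly for a single pair, where it vanishes as $\lambda^{D/2}$ with the sweep rate $\lambda$ in $D$ dimensions. We treat the Fermi--Hubbard model at arbitrary filling, without a kinetic approximation. Between fully paired states the sweep acts exactly as imaginary-time evolution of a Heisenberg ferromagnet, and the single-pair law is the one-magnon sector of this identity. We prove that the mean yield has a thermodynamic limit and is never exponentially small. Up to logarithms it is at least of order $\lambda^{D}$ at every filling, and at least of order $\lambda^{D/2}$ at half filling. For rapid sweeps we find the exact dependence on filling through second order in $1/\lambda$, which corrects the kinetic theory already at first order. For bosons with more than one pair per three sites, the fraction of atoms on multiply occupied sites stays finite however slow the sweep is.
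\end{abstract}
\maketitle

\emph{Introduction} -- Two strongly repelling atoms on one site of an optical lattice cannot easily separate, because the Bloch band is too narrow to absorb their energy. The resulting doublons have been observed for both bosons and fermions \cite{Winkler,Strohmaier}, and ramps of the Hubbard parameters now serve as probes of pairing and of virtual double occupancy \cite{Oreg,Kale}. One way to produce doublons is to bind the atoms in pairs by a strong attraction and then sweep the interaction, $U=\lambda t$, to strong repulsion. The production efficiency $\mathcal P$ is the final number of doublons divided by the initial number of pairs.

Schecter and Kamenev \cite{SK} solved this problem for one pair by mapping it to the Demkov--Osherov model \cite{DO}. On a $D$-dimensional cubic lattice with hopping $J$ they obtained
\begin{equation}
\label{eq:P0}
\mathcal P_0=\left[e^{-g}I_0(g)\right]^D\ \xrightarrow[g\gg1]{}\ (2\pi g)^{-D/2},\qquad g=\frac{8\pi J^2}{\lambda}.
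\end{equation}
For a small number $\nu$ of pairs per site they used kinetic equations \cite{AG} in which doublons are structureless bosons. For fermions this gave $\mathcal P=1-g+\frac34(1+\frac34\nu)g^2$ for rapid ramps in $D=1$. A further heuristic step gave $\mathcal P=[2\pi g(1-2\nu)]^{-D/2}$ for slow ramps. Fillings near $\nu=1/2$ were left open. To our knowledge it has not been shown at any $\nu>0$ that the algebraic yield survives collisions, which have ample time to destroy doublons during a slow ramp.

We obtain three results for the full Fermi--Hubbard model. The first extends the exact solution to any number of pairs. Let $\Pi$ project on states in which every site is empty or doubly occupied, and view these two options as a pseudospin $\bm\eta_x$ of length $1/2$. The propagator $\mathcal U$ of the sweep obeys
\begin{equation}
\label{eq:exact}
\lim_{\tau\to\infty}\Pi\,\mathcal U(\tau,-\tau)\,\Pi=e^{-gH_F/2}\,\Pi,\qquad
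H_F=\sum_{\langle xy\rangle}\Big(\frac14-\bm\eta_x\cdot\bm\eta_y\Big).
\end{equation}
Equation~(\ref{eq:P0}) follows from the one-magnon sector.

The second and principal result concerns the mean efficiency when each site initially holds a pair with probability $\nu$, independently of the others. Its thermodynamic limit exists and tends to $\mathcal P_0$ as $\nu\to0$. For all rates and all $0<\nu\le1/2$ it satisfies
\begin{equation}
\label{eq:main}
\mathcal P\ \ge\ \frac{c}{(1-2\nu)\,\ell_g^{D}+\ell_g^{D/2}},\qquad \ell_g=(1+g)\ln(2+g),
\end{equation}
where $c>0$ depends only on $D$. Exponential suppression is therefore excluded at every filling. At half filling, where the kinetic formula diverges, the yield is at least the two-particle power $\lambda^{D/2}$, up to a logarithm. Higher fillings follow from particle--hole symmetry, $\nu\mathcal P(\nu)=2\nu-1+(1-\nu)\mathcal P(1-\nu)$.

The third result is the rapid-ramp expansion at any fixed $\nu>0$,
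\begin{equation}
\label{eq:fast}
\mathcal P=1-(1-\nu)Dg+(1-\nu)\frac D4\Big[2D+1+(D-1)\nu(1-\nu)\Big]g^2+o(g^2).
\end{equation}
We also show that for bosons no decaying law can hold at $\nu>1/3$.

\medskip
\emph{Survival of all pairs} -- The Hamiltonian is
\begin{equation}
\label{eq:H}
H(t)=T+\lambda t\,Q,\qquad
T=-\sum_{\langle xy\rangle\sigma}J_{xy}\big(c^\dagger_{x\sigma}c_{y\sigma}+\mathrm{h.c.}\big),\qquad
Q=\sum_x n_{x\uparrow}n_{x\downarrow},
\end{equation}
with each bond counted once. In this section the lattice may be any finite graph with real $J_{xy}$. In the sector with $2M$ atoms, $X=M-Q\ge0$ counts broken pairs and $\Pi$ projects on $X=0$. The scalar $\lambda tM$ integrates to zero over $[-\tau,\tau]$, so we may replace $H$ by $\tilde H=T-\lambda tX$. A hop out of a fully paired state breaks exactly one pair, so $XT\Pi=T\Pi$. We claim that
\begin{equation}
\label{eq:BE}
\Pi\,\mathcal U(\tau,-\tau)\,\Pi=e^{-\pi A/\lambda}\,\Pi+O(\tau^{-1/2}),\qquad A=\Pi T^2\Pi .
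\end{equation}
This is the Brundobler--Elser rule \cite{BE} for a degenerate level of extremal slope. Degenerate forms of that rule appear in Refs.~\cite{VO,VIV}, and the use of complex time goes back to Refs.~\cite{Shytov,Sinitsyn}. We include a short proof with error control.

Let $t_\pm=\pm\tau+iy$ with $y\ge0$, and let $\mathcal U_y$ propagate with $\tilde H$ from $t_-$ to $t_+$. On this horizontal line the anti-Hermitian part of $\tilde H$ is $-i\lambda yX$. It only damps, so all forward propagators along the line have norm at most one. Define
\begin{equation}
F(y)=\Pi\Big(1+\frac{T}{\lambda t_+}\Big)\,\mathcal U_y\,\Big(1+\frac{T}{\lambda t_-}\Big)\Pi=\Pi\,\mathcal U_y\Pi+O(1/\tau).
\end{equation}
We have $\partial_y\mathcal U_y=\tilde H(t_+)\mathcal U_y-\mathcal U_y\tilde H(t_-)$, together with
\begin{equation}
\tilde H\Big(1+\frac T{\lambda t}\Big)\Pi=\frac{T^2\Pi}{\lambda t},\qquad
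\Pi\Big(1+\frac T{\lambda t}\Big)\tilde H=\frac{\Pi T^2}{\lambda t}.
\end{equation}
Hence $F'(y)=O(1/\tau)$ uniformly in $y$. Moving the line from $y=0$ to $y=\sqrt\tau$ therefore changes $\Pi\mathcal U_y\Pi$ by $O(\tau^{-1/2})$.

On the shifted line we use the approximate solution
\begin{equation}
\Phi(t)=\Big[\Pi+\frac{T\Pi}{\lambda t}+\frac{X^{-1}(1-\Pi)T^2\Pi}{(\lambda t)^2}\Big]\,t^{-iA/\lambda}.
\end{equation}
The operators $t^{\pm iA/\lambda}$ are bounded in the upper half plane, and substitution gives $(i\partial_t-\tilde H)\Phi=O(|t|^{-2})$. This error integrates to $O(1/y)$ along the line, so $\mathcal U_y\Phi(t_-)=\Phi(t_+)+O(1/y)$. Up to $O(\tau^{-1/2})$ we thus find, on the range of $\Pi$,
\begin{equation}
\Pi\,\mathcal U_y\Pi\simeq t_+^{-iA/\lambda}\,t_-^{iA/\lambda}=\exp\Big[-\frac A\lambda\Big(\pi-2\arctan\frac y\tau\Big)\Big].
\end{equation}
This proves Eq.~(\ref{eq:BE}).

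To compute $A$, put $b_x^\dagger=c^\dagger_{x\uparrow}c^\dagger_{x\downarrow}$ and $m_x=b_x^\dagger b_x$. Hopping on a bond annihilates a paired state unless exactly one end is occupied. In that case it turns either $b_x^\dagger$ or $b_y^\dagger$ into $-J_{xy}s_{xy}^\dagger$, where $s_{xy}^\dagger=c^\dagger_{x\uparrow}c^\dagger_{y\downarrow}+c^\dagger_{y\uparrow}c^\dagger_{x\downarrow}$ creates a singlet of squared norm $2$. Different bonds give orthogonal states, so
\begin{equation}
\label{eq:A}
A=2\sum_{\langle xy\rangle}J_{xy}^2\big(m_x+m_y-2m_xm_y+b_x^\dagger b_y+b_y^\dagger b_x\big).
\end{equation}
On a bipartite graph we introduce Yang's pseudospin \cite{Yang}, $\eta_x^+=(-1)^xb_x^\dagger$ and $\eta^z_x=(n_{x\uparrow}+n_{x\downarrow}-1)/2$. Then $A=4\sum J_{xy}^2(\frac14-\bm\eta_x\cdot\bm\eta_y)$, which gives Eq.~(\ref{eq:exact}) for $J_{xy}=J$. This ferromagnet is familiar as the large-$U$ approximation for doublons \cite{Rosch}. Here it describes the whole sweep exactly, including the passage through $U=0$.

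A single pair with momentum $\mathbf K$ has $A=8\sum_iJ_i^2\cos^2(K_i/2)$. Averaging $e^{-2\pi A/\lambda}$ over $\mathbf K$ reproduces Eq.~(\ref{eq:P0}) and its anisotropic version \cite{SK}. For an arbitrary paired initial state, the probability that no pair breaks is
\begin{equation}
\label{eq:p0}
p_0=\langle e^{-gH_F}\rangle .
\end{equation}
For random pairs at $\nu=1/2$ on $N$ sites this is $2^{-N}\mathrm{Tr}\,e^{-gH_F}$, and the state conditioned on full survival is the Gibbs state of $H_F$ at temperature $1/g$. In $D=3$ the spin-wave theorem of Ref.~\cite{CGS} then gives $\lim_{N}N^{-1}\ln p_0=-\ln2+\zeta(5/2)(2\pi g)^{-3/2}[1+o(1)]$ as $g\to\infty$.

\medskip
\emph{Finite doublon concentration} -- The mean yield also involves events in which many pairs break. From now on the lattice is a periodic cube of even side $L\ge6$, with $N=L^D$ sites and $J=1$. The initial state is
\begin{equation}
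\rho_\nu=\bigotimes_x\big[(1-\nu)|0\rangle\langle0|+\nu\,|{\uparrow\downarrow}\rangle\langle{\uparrow\downarrow}|\big].
\end{equation}
It is the finite-density form of the uniform momentum distribution used in Ref.~\cite{SK}. Let $\nu\mathcal P_L$ be the final value of $\langle Q\rangle/N$ in the limit $\tau\to\infty$. We write $\xi=1+g$, and $c,C$ denote positive constants that depend only on $D$.

All that follows for fermions rests on one estimate,
\begin{equation}
\label{eq:size}
|\mathcal P_L-\mathcal P_\ell|\le C\,\xi^{3D+1}e^{-c\ell/\xi}\qquad(L\ge\ell,\quad 0<\nu\le1).
\end{equation}
In particular, $\mathcal P=\lim_L\mathcal P_L$ exists. A light-cone bound alone does not give Eq.~(\ref{eq:size}), because the sweep lasts forever and the atoms never stop moving. We must first show that the doublon number freezes. The proof has three steps.

(i) \emph{Normal form at large $|U|$.} We adapt the iteration of Abanin, De~Roeck, Ho and Huveneers \cite{ADHH} to an unbounded ramp, using analyticity in $1/U$ to control time derivatives. Consider sums $Z=\sum_SZ_S$ over connected sets of sites, where $Z_S$ acts on $S$ and conserves the atom number. Put
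\begin{equation}
\|Z\|_\kappa=\max_x\sum_{S\ni x}e^{\kappa|S|}\|Z_S\| .
\end{equation}
A commutator of two overlapping terms is assigned to the union of their sets. Since $se^{-\delta s}\le1/(e\delta)$, one has $\|[Y,Z]\|_{\kappa-\delta}\le4\|Y\|_\kappa\|Z\|_\kappa/(e\delta)$ for $0<\delta\le\kappa$. Applying this $j$ times with step $\delta/j$ gives $\|\mathrm{ad}_Y^jZ\|_{\kappa-\delta}\le j!\,(4\|Y\|_\kappa/\delta)^j\|Z\|_\kappa$. Hence, if $8\|Y\|_\kappa\le\delta$ and $0\le s\le1$,
\begin{equation}
\label{eq:ad}
\|(e^{s\,\mathrm{ad}_Y}-1)Z\|_{\kappa-\delta}\le\frac8\delta\|Y\|_\kappa\|Z\|_\kappa .
\end{equation}

Suppose that after $k$ rotations the Hamiltonian is $UQ+h_k+r_k$ with $[h_k,Q]=0$, starting from $h_0=0$ and $r_0=T$. With $r_k^\theta=e^{i\theta Q}r_ke^{-i\theta Q}$, define term by term
\begin{equation}
\bar r_k=\int_0^{2\pi}\frac{d\theta}{2\pi}\,r_k^\theta,\qquad
Y_k=\frac iU\int_0^{2\pi}\frac{d\theta}{2\pi}\,(\theta-\pi)\,r_k^\theta .
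\end{equation}
Then $[\bar r_k,Q]=0$, $U[Y_k,Q]=\bar r_k-r_k$, and $Y_k$ is anti-Hermitian for real $U$. The rotation $\psi\to e^{Y_k}\psi$ produces $h_{k+1}=h_k+\bar r_k$ and
\begin{equation}
\label{eq:rec}
r_{k+1}=(e^{\mathrm{ad}_{Y_k}}-1)(h_k+r_k)-\int_0^1\!ds\,(e^{s\,\mathrm{ad}_{Y_k}}-1)(r_k-\bar r_k)+i\lambda\int_0^1\!ds\,e^{s\,\mathrm{ad}_{Y_k}}\partial_UY_k .
\end{equation}
By induction all terms are analytic in $1/U$, and $r_k=O(U^{-k})$ at infinity.

Fix an integer $n\ge2$. Let $a=\|T\|_2$, which depends only on $D$, and let $R=n(256a+4\sqrt\lambda)$. For $0\le k\le n$, denote by $|Z|_k$ the supremum of $\|Z(U)\|_{2-k/n}$ over complex $|U|\ge(1+k/n)R$. We claim that
\begin{equation}
|r_k|_k\le2^{-k}a,\qquad |h_k|_k\le2a(1-2^{-k}).
\end{equation}
Assume this at step $k$. Then $|Y_k|_k\le2|r_k|_k/R\le1/(8n)$, so Eq.~(\ref{eq:ad}) applies with $\delta=1/n$. On the next domain, Cauchy's estimate bounds $\partial_UY_k$ by $(n/R)|Y_k|_k$. Both $h_k+r_k$ and $r_k-\bar r_k$ have norm at most $2a$. Equation~(\ref{eq:rec}) therefore gives
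\begin{equation}
|r_{k+1}|_{k+1}\le\Big(\frac{64an}R+\frac{4\lambda n}{R^2}\Big)|r_k|_k\le\frac12|r_k|_k ,
\end{equation}
which closes the induction. Finally, the maximum principle applied to $U^2r_n$ as a function of $1/U$ yields
\begin{equation}
\label{eq:rem}
\|r_n(\lambda t)\|_1\le2^{-n}a\,(t_*/t)^2\quad\text{for }|t|\ge t_*,\qquad t_*=2R/\lambda\le Cn\xi .
\end{equation}

(ii) \emph{Freezing.} Let $V(U)=e^{Y_{n-1}}\cdots e^{Y_0}$, which tends to the identity as $|U|\to\infty$. Both $Q$ and $\rho_\nu$ are functions of the doublon and atom numbers, so they commute with $UQ+h_n$. In the rotated frame only $r_n$ changes them, and its operator norm is at most $N\|r_n\|_1$. By Eq.~(\ref{eq:rem}) this is integrable in time, so the limit $\tau\to\infty$ exists. Applying Duhamel's formula to the state for $t<-t_*$ and to $Q/N$ for $t>t_*$, and using translation invariance, we get
\begin{equation}
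\label{eq:freeze}
\big|\nu\mathcal P_L-\mathrm{Tr}\,\rho_\nu W^\dagger n_{0\uparrow}n_{0\downarrow}W\big|\le CNn\xi\,2^{-n},\qquad
W=V(2R)\,\mathcal U(t_*,-t_*)\,V^\dagger(-2R).
\end{equation}

(iii) \emph{Comparing two sizes.} Regard each factor $e^{\pm Y_k}$ of $W$ as an evolution for unit time. Remove the on-site term $UQ$ by passing to the interaction picture, which changes neither supports nor norms. The remaining generator $Z(t)$ has total strength
\begin{equation}
\Lambda=\int dt\,\|Z(t)\|_1\le2at_*+2\sum_k|Y_k|_k\le Cn\xi .
\end{equation}
We use the Lieb--Robinson bound \cite{LR} for fermions, Theorem~3.1 of Ref.~\cite{NSY}, with decay function $e^{-r/2}(1+r)^{-D-1}$. For even operators $O$ at the origin and $O'$ on a set $S$, it gives
\begin{equation}
\|[O(t),O']\|\le C\|O\|\,\|O'\|\,e^{C\Lambda}\sum_{y\in S}e^{-|y|/2}.
\end{equation}
If $S$ is connected and contains a site $u$, the last sum is at most $e^{|S|}e^{-|u|/2}$. Now delete from $Z$ every term not contained in the cube of $(\ell-1)^D$ sites centered at the origin. Each deleted term contains a site with $|u|\ge\ell/2$. By Duhamel's formula the trace in Eq.~(\ref{eq:freeze}) changes by at most $C\Lambda e^{C\Lambda-\ell/8}$. The retained terms are built only from bonds inside the cube, and $\rho_\nu$ is a product state. The truncated trace is therefore the same for every $L\ge\ell$.

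For $\ell\le L\le2\ell$ choose $n=\lfloor c\ell/\xi\rfloor$, with $c$ so small that $C\Lambda\le\ell/16$. Then
\begin{equation}
|\nu\mathcal P_L-\nu\mathcal P_\ell|\le C\ell^{D+1}e^{-c\ell/\xi}.
\end{equation}
If $n<2$ this holds trivially for large $C$. The difference on the left is a polynomial in $\nu$ of degree at most $(2\ell)^D$ that vanishes at $\nu=0$. Markov's inequality, $\max|p'|\le2(\deg p)^2\max|p|$ on $[0,1]$, lets us divide by $\nu$ at the cost of a factor $C\ell^{2D}$. Reducing $c$ converts $\ell^{3D+1}$ into $\xi^{3D+1}$. Summing over the sizes $\ell,2\ell,4\ell,\dots$ proves Eq.~(\ref{eq:size}) for $\ell\ge\xi$, and for $\ell<\xi$ it is trivial.

A first consequence is the dilute limit. Let $\mathcal P_\ell^{(M)}\in[0,1]$ be the efficiency for $M$ randomly placed pairs on $N=\ell^D$ sites. Then
\begin{equation}
\mathcal P_\ell=\sum_{M\ge1}\binom{N-1}{M-1}\nu^{M-1}(1-\nu)^{N-M}\,\mathcal P^{(M)}_\ell ,
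\end{equation}
so $|\mathcal P_\ell-\mathcal P_\ell^{(1)}|\le\nu\ell^D$. Equation~(\ref{eq:size}) is uniform in $\nu$ and so also holds for $\mathcal P^{(1)}_\ell$, whose limit is $\mathcal P_0$. Taking $\ell\simeq C\xi\ln(2\xi/\nu)$ gives
\begin{equation}
|\mathcal P-\mathcal P_0|\le C\nu\,[\xi\ln(2\xi/\nu)]^D .
\end{equation}

\medskip
\emph{Rapid ramps} -- Let $p_m$ be the probability that $m$ pairs are broken at the end. Then
\begin{equation}
\label{eq:X}
\nu N(1-\mathcal P_L)=1-p_0+p_2+\sum_{m\ge3}(m-1)p_m .
\end{equation}
Equation~(\ref{eq:p0}) supplies $p_0$, so it remains to find $p_2$ and to bound the last sum.

Measure time in units of $\lambda^{-1/2}$ and write $T/\sqrt\lambda=\epsilon(B+B_0+B^\dagger)$, with $\epsilon=\|T\|/\sqrt\lambda\le1/2$. Here $B$ raises $X$ by one, $B_0$ conserves it, and both have norm at most one. The weighted vector $\phi=\epsilon^{-X}\psi$ evolves with $-tX+B+\epsilon B_0+\epsilon^2B^\dagger$. For $|t|\ge1$ substitute
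\begin{equation}
\phi=e^{G/t}e^{G'/t^2}\chi,\qquad G=B-\epsilon^2B^\dagger,\qquad G'=\epsilon[B_0,B+\epsilon^2B^\dagger].
\end{equation}
The generator for $\chi$ is $-tX+\epsilon B_0+\epsilon^2[B^\dagger,B]/t+O(t^{-2})$, with an absolute constant in the remainder. The explicit terms are Hermitian and conserve $X$. All propagators of $\phi$ are thus uniformly bounded, including at $\epsilon=0$. This implies $\sum_m\epsilon^{-2m}p_m\le C$, so the last sum in Eq.~(\ref{eq:X}) is $O(\epsilon^6)$.

On each half-line $|t|\ge\epsilon^{-1/2}$ the propagator of $\phi$ is within $O(\sqrt\epsilon)$ of a unitary that conserves $X$. Such unitaries change neither $\rho_\nu$ nor the final $p_m$. On the interval between the half-lines we may set $\epsilon=0$ in the generator, again with error $O(\sqrt\epsilon)$. Up to phases depending on $X$, the propagator is then $e^{-ifB}$, where $f=\int e^{-it^2/2}dt$ and $|f|^2=2\pi+O(\sqrt\epsilon)$. Hence
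\begin{equation}
p_2=\pi^2\epsilon^4\langle B^{\dagger2}B^2\rangle+O(\epsilon^{9/2}),
\end{equation}
where the average is taken in $\rho_\nu$.

Write $H_F=\sum_bq_b$ as a sum of pseudospin-singlet projectors on bonds, and $\epsilon B=2\lambda^{-1/2}\sum_b\gamma_b$ with $\gamma_b^\dagger\gamma_b=q_b$. A product $\gamma_b\gamma_{b'}$ vanishes unless the two bonds are disjoint. The leading part of $p_2$ is thus $g^2\langle\Gamma^\dagger\Gamma\rangle$, where $\Gamma=\sum\gamma_b\gamma_{b'}$ runs over unordered disjoint pairs. In Eq.~(\ref{eq:X}) its diagonal terms cancel the disjoint-bond terms of $1-p_0=g\langle H_F\rangle-\frac12g^2\langle H_F^2\rangle+O(g^3N^3)$.

Three kinds of term remain. With $w=\nu(1-\nu)$, a single bond has $\langle q_b\rangle=\langle q_b^2\rangle=w$. Two bonds sharing a site have $\langle q_bq_{b'}\rangle=w/4$. Finally, the two dimer coverings of a plaquette $1234$ interfere in $\Gamma^\dagger\Gamma$. This requires pairs on one diagonal and holes on the other, which has probability $2w^2$. Each $\gamma_b$ creates $-s_b^\dagger/2$, and the states $s^\dagger_{12}s^\dagger_{34}|0\rangle$ and $s^\dagger_{14}s^\dagger_{23}|0\rangle$ have overlap $-2$. A plaquette therefore contributes $2w^2\cdot2\cdot(-2/16)=-w^2/2$.

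Per site there are $D$ bonds, $2D(2D-1)$ ordered pairs of adjacent bonds and $D(D-1)/2$ plaquettes. Since $\epsilon\le CN\sqrt g$,
\begin{equation}
\nu(1-\mathcal P_L)=Dwg-\frac{D(2D+1)}4wg^2-\frac{D(D-1)}4w^2g^2+O(N^{9/2}g^{9/4}).
\end{equation}
For $L\simeq C\ln(1/g)$ both this remainder and the error in Eq.~(\ref{eq:size}) are $o(g^2)$. This proves Eq.~(\ref{eq:fast}).

As $\nu\to0$ the coefficients agree with the expansion of Eq.~(\ref{eq:P0}). In one dimension the result is $\mathcal P=1-(1-\nu)(g-\frac34g^2)+o(g^2)$. The filling enters at first order because a pair cannot dissociate onto a site held by another pair. The kinetic theory with structureless doublons \cite{SK} misses this term, and its correction of order $\nu g^2$ has the opposite sign.

\medskip
\emph{Slow ramps} -- We now prove Eq.~(\ref{eq:main}). The total pseudospin satisfies $[H(t),\eta^\pm]=\pm U(t)\eta^\pm$ \cite{Yang}. Its length $\eta$, defined by $\bm\eta^2=\eta(\eta+1)$, and its component $\eta^z$ are therefore conserved throughout the sweep. Singly occupied sites carry no pseudospin. A state with $Q$ doublons and $E$ empty sites thus has $\eta\le(Q+E)/2$ and $\eta^z=(Q-E)/2$. Adding the two relations gives the operator inequality
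\begin{equation}
\label{eq:eta}
Q\ge\eta+\eta^z .
\end{equation}
The right side counts $\eta$ pairs, the many-body version of the decoupled zone-corner doublons of Ref.~\cite{SK}. We may evaluate it in the initial state.

Paired states with $M$ pairs have $\eta^z=M-N/2$. Let $k\ge\max(0,2M-N)$. Each multiplet with $\eta\ge N/2-M+k$ contributes one such state, and the number of these multiplets is the dimension $\binom N{M-k}$ of the sector with $M-k$ pairs. With $z=\nu/(1-\nu)$ it follows that
\begin{equation}
\label{eq:count}
\mathrm{Prob}(\eta+\eta^z\ge k)\ \ge\sum_{M\le(N+k)/2}\binom N{M-k}\nu^M(1-\nu)^{N-M}=z^k\,\mathrm{Prob}(N-2M\ge k),
\end{equation}
where $M$ in the last expression is binomial with parameters $N$ and $\nu$.

For $\nu\le1/2$ the last probability is smallest at $\nu=1/2$. There $N-2M$ is symmetric, with second moment $N$ and fourth moment at most $3N^2$. The Paley--Zygmund inequality gives $\mathrm{Prob}(N-2M\ge k)\ge3/32$ for all $k\le k_0=\lceil\sqrt N/2\rceil$. From $1-e^{-u}\ge u/(1+u)$ with $u=k_0(1-z)$ we also have
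\begin{equation}
\sum_{k=1}^{k_0}z^k\ge\frac z{1-z+1/k_0}\ge\frac\nu{1-2\nu+2/\sqrt N}.
\end{equation}
Summing Eq.~(\ref{eq:count}) over $k$ and using Eq.~(\ref{eq:eta}), we obtain at any rate
\begin{equation}
\label{eq:box}
\mathcal P_\ell\ge\frac{3}{32}\,\frac1{(1-2\nu)\ell^D+2\ell^{D/2}} .
\end{equation}

This bound vanishes as $\ell\to\infty$. By Eq.~(\ref{eq:size}), however, the infinite lattice has nearly the same efficiency as a finite one. Let $\ell$ be the smallest even integer above $C'\xi\ln(1+\xi)=C'\ell_g$. The error in Eq.~(\ref{eq:size}) is then at most $C\xi^{3D+1}(1+\xi)^{-cC'}$, while the right side of Eq.~(\ref{eq:box}) is at least $\ell^{-D}/32$. For $C'$ large enough, depending only on $D$, the first quantity is below half of the second for all $\xi\ge1$. This proves Eq.~(\ref{eq:main}).

At half filling the bound does not need the pseudospin symmetry. Conservation of atoms alone gives $Q\ge\max(0,2M-N)$, whose mean is at least $3\sqrt N/64$. The proof of Eq.~(\ref{eq:size}) applies to any translation-invariant hopping of finite range, with constants depending on the hopping. Thus $\mathcal P\ge c\,\ell_g^{-D/2}$ at $\nu=1/2$ even with next-nearest-neighbor hopping, which makes the two-particle yield exponentially small \cite{SK}. The mechanism is a local excess of atoms that cannot leave in time, as in classical particle--antiparticle annihilation \cite{OZ,TW}.

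Bosons meet a stronger obstruction. Start the Bose--Hubbard model from the analogous product state, and let $\mathcal P$ be the fraction of atoms on multiply occupied sites. For fermions this coincides with the definition above. The entropy per site is conserved and equals $s(\nu)=-\nu\ln\nu-(1-\nu)\ln(1-\nu)$. By subadditivity it cannot exceed the entropy of one site, whose state is diagonal in the occupation $n$. That occupation is determined by the indicator of $n=1$, with mean $2\nu(1-\mathcal P)$, and by the variable $n\,\mathbf 1_{n\ge2}$, with mean $2\nu\mathcal P$. A nonnegative integer variable of mean $u$ has entropy at most $s_B(u)=(1+u)\ln(1+u)-u\ln u$. Hence
\begin{equation}
s(\nu)\le s\big(2\nu(1-\mathcal P)\big)+s_B(2\nu\mathcal P).
\end{equation}
For $1/3<\nu\le1/2$ this fails at $\mathcal P=0$, because $s(2\nu)<s(\nu)$. By continuity $\mathcal P$ exceeds a positive constant that depends only on $\nu$, for every size and every ramp, although there are enough sites to separate all the atoms. At $\nu=1/2$ the inequality requires $\mathcal P>0.1$. For $\nu>1/2$, counting alone gives $\mathcal P\ge1-1/(2\nu)$. The power law proposed for dilute bosons \cite{SK} therefore cannot extend beyond $\nu=1/3$.

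\medskip
\emph{Conclusions} -- The exact two-particle law for doublon production is one sector of a many-body identity, in which the sweep rate sets the temperature of a pseudospin ferromagnet. The absence of exponential suppression holds in the interacting Fermi gas at every filling and in every dimension. It follows from conservation laws, the finite speed of propagation and the freezing of the doublon number at large $|U|$. Equation~(\ref{eq:main}) is a lower bound, and we have not optimized its constant or shown that its exponents are sharp. In particular, it remains open whether the yield at fixed $0<\nu<1/2$ is always at least of order $\lambda^{D/2}$.

\begin{thebibliography}{99}
\bibitem{Winkler} K. Winkler \emph{et al.}, Nature \textbf{441}, 853 (2006).
\bibitem{Strohmaier} N. Strohmaier \emph{et al.}, Phys. Rev. Lett. \textbf{104}, 080401 (2010).
\bibitem{Oreg} B. Oreg, C. Turnbaugh, J. Hertkorn, N. Jia, and M. Zwierlein, arXiv:2605.14909.
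\bibitem{Kale} A. Kale \emph{et al.}, arXiv:2203.07366.
\bibitem{SK} M. Schecter and A. Kamenev, Phys. Rev. A \textbf{85}, 043623 (2012); arXiv:1202.4782.
\bibitem{DO} Yu. N. Demkov and V. I. Osherov, Sov. Phys. JETP \textbf{26}, 916 (1968).
\bibitem{AG} A. Altland and V. Gurarie, Phys. Rev. Lett. \textbf{100}, 063602 (2008).
\bibitem{BE} S. Brundobler and V. Elser, J. Phys. A \textbf{26}, 1211 (1993).
\bibitem{VO} M. V. Volkov and V. N. Ostrovsky, Phys. Rev. A \textbf{75}, 022105 (2007); arXiv:cond-mat/0611046.
\bibitem{VIV} G. S. Vasilev, S. S. Ivanov, and N. V. Vitanov, Phys. Rev. A \textbf{75}, 013417 (2007); arXiv:0909.5396.
\bibitem{Shytov} A. V. Shytov, Phys. Rev. A \textbf{70}, 052708 (2004).
\bibitem{Sinitsyn} N. A. Sinitsyn, J. Phys. A \textbf{37}, 10691 (2004).
\bibitem{Yang} C. N. Yang, Phys. Rev. Lett. \textbf{63}, 2144 (1989); C. N. Yang and S. C. Zhang, Mod. Phys. Lett. B \textbf{4}, 759 (1990).
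\bibitem{Rosch} A. Rosch, D. Rasch, B. Binz, and M. Vojta, Phys. Rev. Lett. \textbf{101}, 265301 (2008).
\bibitem{CGS} M. Correggi, A. Giuliani, and R. Seiringer, Commun. Math. Phys. \textbf{339}, 279 (2015); arXiv:1312.7873, Theorem~2.1.
\bibitem{ADHH} D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. \textbf{354}, 809 (2017).
\bibitem{LR} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. \textbf{28}, 251 (1972).
\bibitem{NSY} B. Nachtergaele, R. Sims, and A. Young, Contemp. Math. \textbf{717}, 93 (2018); arXiv:1705.08553.
\bibitem{OZ} A. A. Ovchinnikov and Ya. B. Zeldovich, Chem. Phys. \textbf{28}, 215 (1978).
\bibitem{TW} D. Toussaint and F. Wilczek, J. Chem. Phys. \textbf{78}, 2642 (1983).
\end{thebibliography}

\end{document}
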